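\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Path-to-Star Ratio and Degree-3 Spanning Trees\\ for Points in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We prove that every finite set in a Euclidean space of any dimension has a spanning tree of maximum degree at most 3 whose weight is at most $3/2-1/162000$ times that of the minimum spanning tree. The best previous constant was 1.514. The main step is the following sharp statement, which had been conjectured:

For any point $v$ and any finite set of points in Euclidean space, some path that starts at $v$ and visits the whole set has length at most $3/2$ times the total distance from $v$ to the points.

Such a path can be found in polynomial time.

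\section{Introduction}
\label{sec:intro}

A minimum spanning tree (MST) of a set of points can have vertices of large degree. The bounded degree MST problem asks for the lightest spanning tree in which no degree exceeds a given bound. Papadimitriou and Vazirani \cite{PV} proved that for degree 3 the problem is NP-hard even in the plane, and they raised the question of how much weight a degree bound can cost in Euclidean space.

Following Chan \cite{Chan}, let $\tau_k^d$ be the supremum, over finite sets in $\mathbb R^d$, of the weight of the lightest spanning tree with degrees at most $k$ divided by the weight of the MST. Let $\tau_k^\infty=\sup_d\tau_k^d$. Fekete and others \cite{network} showed that $\tau_2^d=2$ for $d\ge2$. In the plane, Khuller, Raghavachari, and Young \cite{KRY} proved $\tau_3^2\le1.5$, and Chan \cite{Chan} lowered this to 1.402.

The earlier upper bounds on $\tau_3^\infty$ come from a second constant $r$. It is the worst possible ratio of the shortest path that starts at a point $v$ and visits a given set to the star joining $v$ to that set. Khuller, Raghavachari, and Young \cite{KRY} obtain $\tau_3^\infty\le r$ from the following construction:
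\begin{enumerate}
\item choose a root of the MST;
\item for every vertex $v$, take a shortest path $P(v)$ that starts at $v$ and visits its children;
\item output the union of these paths.
\end{enumerate}
The union is a spanning tree. A vertex meets at most one edge of its own path and at most two edges of its parent's path.

They proved $r\le5/3$. This was improved to $1.633$ by Chan \cite{Chan}, to 1.559 by Zbarsky \cite{Zbarsky}, and recently to 1.514 by Han, Ismailescu, and Kim \cite{HIK}. Zbarsky also proved $\tau_3^\infty\ge1.447$ and recorded the conjecture that $r=3/2$.

We prove this conjecture, and we show that the tree constant is strictly smaller:
\begin{equation}\label{eq:results}
r=\frac32,\qquad\qquad \tau_3^\infty\le\frac32-\frac1{162000}.
\end{equation}
The constant in the second bound is not optimized. The exact value of $\tau_3^\infty$ remains open.

We use Zbarsky's induction \cite{Zbarsky}, which removes a variable number of the points farthest from $v$. For removing four or more points, the family of random orders in Section \ref{sec:given} and the reduction to a few vectors by convexity are those of \cite{HIK}. There are three further ingredients. We merge two nearby points into a single point in one more dimension. We carry through the induction a bound on the expected position of the last point of the path. Finally, when three points are much farther out than the others, we order them according to the shape of their triangle.

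Section \ref{sec:prelim} states the precise form of the path bound. Sections \ref{sec:main} and \ref{sec:choose} prove it, and Section \ref{sec:alg} describes the algorithm. Section \ref{sec:trees} proves the bound on $\tau_3^\infty$.

\section{Preliminaries}
\label{sec:prelim}

Take $v$ to be the origin. Let $a_1,\dots,a_m$ be points, not necessarily distinct, with norms $d_1\ge\dots\ge d_m>0$. Points equal to $v$ can be ignored, since a path can visit them first at no cost. For $i>m$ put $a_i=0$ and $d_i=0$. Let $S=\sum d_i$, and let $L$ be the least length of a path that starts at $0$ and visits all the points. Then $r=\sup L/S$, over all configurations in all dimensions. The example $a_2=-a_1$, $m=2$ gives $r\ge3/2$.

Throughout, set
\[
\eps=\frac1{2000},\qquad c=\frac32-\eps=1.4995 .
\]
We will prove
\begin{equation}\label{eq:stable}
L\le\frac32S-\eps\sum_{i\ge3}d_i .
\end{equation}
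This gives $r=3/2$. The last term is needed in Section \ref{sec:trees}.

For points $p_i$ and positive numbers $x_i$, expanding the squares gives
\begin{equation}\label{eq:identity}
\sum_{i<j}x_ix_j|p_i-p_j|^2=\Big(\sum_i x_i\Big)\Big(\sum_i x_i|p_i|^2\Big)-\Big|\sum_i x_ip_i\Big|^2 .
\end{equation}
By Cauchy--Schwarz, for any weights $w_{ij}\ge0$,
\begin{equation}\label{eq:Young}
\Big(\sum_{i<j}w_{ij}|p_i-p_j|\Big)^2\le
\Big(\sum_{i<j}\frac{w_{ij}^2}{x_ix_j}\Big)
\bigg[\Big(\sum_i x_i\Big)\Big(\sum_i x_i|p_i|^2\Big)-\Big|\sum_i x_ip_i\Big|^2\bigg].
\end{equation}
This is Young's inequality \cite[Lemma 1]{Young}, except that we keep the last term.

We also use the classical description of the Fermat point, which minimizes the sum of the distances to three distinct points. If their (possibly degenerate) triangle has an angle of at least $120^\circ$, it is the vertex of that angle. Otherwise it is the interior point at which every side subtends $120^\circ$. This holds in any dimension, by projection onto a plane containing the triangle.

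\section{Main proof of upper bound on $r$}
\label{sec:main}

A \emph{route} is a path that starts at $0$, visits each of $a_1,\dots,a_m$ once, and may make extra stops at $0$. In particular it may end at $0$. Skipping the extra stops does not lengthen it, so the following claim implies \eqref{eq:stable}.

\begin{claim}\label{claim}
There is a random route with expected length at most $cS+\eps(d_1+d_2)$ whose last point $Z$ satisfies $|\E Z|\le\frac34d_1$.
\end{claim}

We use strong induction on $m$, in all dimensions at once. The case $m=0$ is trivial.

\subsection{Merging two points}
\label{sec:merge}

Suppose that for some $i<j\le m$,
\begin{equation}\label{eq:close}
|a_i-a_j|<c\left(d_i+d_j-\sqrt{(d_i^2+d_j^2)/2}\right).
\end{equation}
Add a dimension with unit vector $e$, and replace $a_i$ and $a_j$ by the single point
\[
p=\frac{a_i+a_j}2+\frac{|a_i-a_j|}2\,e .
\]
Every $x$ in the original space satisfies $|x-p|^2=\frac12(|x-a_i|^2+|x-a_j|^2)$, and hence
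\begin{equation}\label{eq:dominate}
\tfrac12\big(|x-a_i|+|x-a_j|\big)\le|x-p| .
\end{equation}
Also $|p|=\sqrt{(d_i^2+d_j^2)/2}\le d_i$. So the replacement does not increase the sum of the two largest norms, and by \eqref{eq:close} it decreases $cS$ by more than $|a_i-a_j|$.

Apply the inductive hypothesis to the new points. In the resulting route, replace $p$ by $a_i,a_j$ in uniformly random order. By \eqref{eq:dominate}, the expected length grows by at most $|a_i-a_j|$. The vector $\E Z$ is replaced by its projection onto the original space. This proves the claim when \eqref{eq:close} holds for some pair.

From now on, assume that \eqref{eq:close} fails for all $i<j$. (It fails automatically when $a_j=0$.) We need two consequences:
\begin{align}
|a_i-a_j|&\ge c\,d_j &&\text{for } i<j,\label{eq:far}\\
|\theta a_i+(1-\theta)a_j|&\le\tfrac34d_i &&\text{for } i<j\text{ and }\tfrac13\le\theta\le\tfrac23.\label{eq:mean}
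\end{align}
The first holds because the square root in \eqref{eq:close} is at most $d_i$.

For the second, scale so that $d_i=1$ and write $s=d_j$. The square of the left side is $\theta+(1-\theta)s^2-\theta(1-\theta)|a_i-a_j|^2$, which is largest at $\theta=2/3$. If $s\le1/4$, the triangle inequality gives \eqref{eq:mean}. For $1/4\le s\le1$, it suffices to check that
\[
\sqrt{\tfrac{15}{32}+\tfrac32s^2}\le c\left(1+s-\sqrt{(1+s^2)/2}\right).
\]
The left side is convex and the right side is concave, so we only check the endpoints. At $s=1/4$ the left side is $0.75$ and the right side exceeds $0.78$. At $s=1$ the left side is below $1.41$ and the right side is $c$.

By \eqref{eq:mean}, the condition on $\E Z$ holds for any random route that ends at one of two points, each with probability between $1/3$ and $2/3$. Every route constructed below has this form, so only lengths remain to be bounded.

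If $m\le2$, use $0,a_1,a_2$ and $0,a_2,a_1$ with equal probability. The expected length is at most $\frac32(d_1+d_2)$, as required. So assume $d_3>0$.

We will remove $a_1,\dots,a_n$ for some $3\le n\le m$ and apply the inductive hypothesis to the other points. From here on, $Z$ denotes the last point of that shorter route, so that
\begin{equation}\label{eq:Z}
|Z|\le d_{n+1},\qquad|\E Z|\le\tfrac34d_{n+1}.
\end{equation}
We then extend the route from $Z$ through $a_1,\dots,a_n$, in a random order independent of $Z$. Let $S_n=d_1+\dots+d_n$. The induction succeeds if the expected length of the extension is at most
\begin{equation}\label{eq:goal}
cS_n+\eps(d_1+d_2-d_{n+1}-d_{n+2})=\frac32S_n-\eps\sum_{i=3}^{n+2}d_i .
\end{equation}

\subsection{Given $n\ge4$}
\label{sec:given}

Here $n$ is fixed; it is chosen in Section \ref{sec:choose}. Scale so that $d_3=1$. Put
\[
(\alpha,\beta)=
\begin{cases}
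(0.32,\ 0.4)&n=4,\\
(0.25,\ 0.34)&n=5,\\
\left(\frac1{n-1},\ \frac1{n-1}\right)&n\ge6.
\end{cases}
\]
List $a_3,\dots,a_n$ in uniformly random order, and pick one of $a_1,a_2$ uniformly. Put it after the list with probability $\alpha$, before the list with probability $\beta$, and otherwise in a uniformly random one of the $n-3$ interior gaps. Then append the other of $a_1,a_2$.

Let the index $0$ stand for $Z$, and let $w_{ij}$ be the probability that $i$ and $j$ are consecutive in the extension. For distinct $j,l\ge3$, counting edges gives
\begin{equation}\label{eq:weights}
\begin{gathered}
w_{12}=\alpha,\qquad
w_{1j}=w_{2j}=\frac{3-2\alpha-\beta}{2(n-2)},\qquad
w_{jl}=\frac{n-4+\alpha+\beta}{\binom{n-2}2},\\
w_{01}=w_{02}=\frac\beta2,\qquad w_{0j}=\frac{1-\beta}{n-2}.
\end{gathered}
\end{equation}

Consider unit vectors $e,u_0,u_1,\dots,u_n$ with
\begin{equation}\label{eq:directions}
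\langle u_0,e\rangle^2\ge\tfrac7{16},\qquad\langle u_i,e\rangle=0\quad(1\le i\le n).
\end{equation}
For a nonnegative vector $\rho=(\rho_1,\dots,\rho_n;\rho_0)$, let
\[
F(\rho)=\sum_{0\le i<j\le n}w_{ij}\,|\rho_iu_i-\rho_ju_j| .
\]
Call $\rho$ \emph{good} if $F(\rho)\le c(\rho_1+\dots+\rho_n)$ for all unit vectors satisfying \eqref{eq:directions}. Since $F$ is convex, the good vectors form a convex set.

\begin{claim}\label{claim:good}
If $t>0$, $t\ge d_{n+1}$, and $(1,1,1,d_4,\dots,d_n;t)$ is good, then the expected length of the extension is at most \eqref{eq:goal}.
\end{claim}

\begin{proof}
Let $e$ be a unit vector in a new dimension. Put $u_i=a_i/d_i$ for $1\le i\le n$, and define $u_0$ by
\[
tu_0=\E Z+\sqrt{t^2-|\E Z|^2}\;e .
\]
By \eqref{eq:Z}, these vectors satisfy \eqref{eq:directions}, and $\E|Z-a_i|^2\le|tu_0-a_i|^2$. So the expected length is at most $F(d_1,\dots,d_n;t)$.

Each of $a_1,a_2$ has expected degree $3/2$. By the triangle inequality,
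\begin{align*}
F(d_1,\dots,d_n;t)&\le\tfrac32(d_1+d_2-2)+F(1,1,1,d_4,\dots,d_n;t)\\
&\le cS_n+\eps(d_1+d_2-2).
\end{align*}
This is enough because $d_{n+1}+d_{n+2}\le2$.
\end{proof}

To show that a vector is good, apply \eqref{eq:Young} to $p_i=\rho_iu_i$. The component of $\sum x_ip_i$ along $e$ is $x_0\rho_0\langle u_0,e\rangle$. Thus $F(\rho)^2\le AB$, where
\begin{equation}\label{eq:AB}
A=\sum_{0\le i<j\le n}\frac{w_{ij}^2}{x_ix_j},\qquad
B=\Big(\sum_{i=0}^nx_i\Big)\Big(\sum_{i=0}^nx_i\rho_i^2\Big)-\frac7{16}x_0^2\rho_0^2 .
\end{equation}
Appendix \ref{sec:xis} lists seven vectors with $n=4$ or $5$, together with values of $x_i$ proving that they are good. Appendix \ref{sec:large} proves that for all $n\ge6$ and $3\le k\le n$, the vector
\begin{equation}\label{eq:steps}
\big(\underbrace{1,\dots,1}_{k},\underbrace{\tfrac49,\dots,\tfrac49}_{n-k};\tfrac49\big)
\end{equation}
is good.

\subsection{$n=3$ or $n=4$, when $d_4\le0.42d_3$}
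\label{sec:triangle}

Suppose $d_4\le0.42d_3$. We show that the induction succeeds with $n=3$ or $n=4$, using different random orders. In this section, scale so that $d_1+d_2+d_3=3$, and write $t=d_4$. Then $d_3\le1$ and $\eps(d_3+3t)<0.0012d_3$. By \eqref{eq:goal}, it suffices to find an extension of expected length at most
\begin{equation}\label{eq:goal3}
\tfrac32S_n-0.0012d_3 .
\end{equation}

Rename $a_1,a_2,a_3$ as $b_1,b_2,b_3$ so that the opposite sides have lengths $\ell_1\le\ell_2\le\ell_3$. The three points are distinct by \eqref{eq:far}.

If the angle at $b_3$ is at least $120^\circ$, then $b_3$ is the Fermat point, so $\ell_1+\ell_2\le d_1+d_2+d_3=3$. Take $n=3$ and use the orders $b_1b_3b_2$ and $b_2b_3b_1$ with equal probability. The expected length is at most $t+\frac12(3-d_3)+3\le4.5-0.08d_3$, which is enough. So assume that all angles are less than $120^\circ$.

Define
\[
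H=\frac13\sum_{i=1}^3\frac1{d_i},\qquad
\bar u=\frac13\sum_{i=1}^3\frac{a_i}{d_i},\qquad
T=t\sqrt H,\qquad
\mu=\frac{|\bar u|}{\sqrt H},\qquad
\Lambda=\sqrt{3(1-\mu^2)} .
\]
Since $1\le H\le1/d_3$, we have $\mu\le1$ and $t\le T\le0.42$. Note that $|\bar u|\,t=\mu T$. Let $f(x)=\frac13\sum_{i=1}^3|x-a_i|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:f}
f(x)^2\le\frac13\sum_{i=1}^3\frac{|x-a_i|^2}{d_i}=1+H|x|^2-2\langle\bar u,x\rangle .
\end{equation}

\subsubsection{Removing three points}

Take $n=3$ and choose uniformly among the orders
\begin{equation}\label{eq:orders}
b_1b_3b_2,\qquad b_2b_3b_1,\qquad b_3b_2b_1 .
\end{equation}
The last point is $b_1$ with probability $2/3$ and $b_2$ otherwise. The first point is uniform, so the expected length is $\E f(Z)+\ell_1+\frac23\ell_2+\frac13\ell_3$.

Let $y_i$ be the distance from the Fermat point to $b_i$. Then $\ell_i^2=y_j^2+y_jy_k+y_k^2$ for $\{i,j,k\}=\{1,2,3\}$, and so $y_1\ge y_2\ge y_3$. We have
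\begin{equation}\label{eq:steiner}
\ell_1+\tfrac23\ell_2+\tfrac13\ell_3\le\tfrac2{\sqrt3}(y_1+y_2+y_3),
\end{equation}
a variant of the three-point Steiner ratio inequality \cite{GP}. Indeed, the left side is convex and homogeneous in $y$, so it suffices to check $y=(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. There the left side is $1$, $(5+\sqrt3)/3$ and $2\sqrt3$, and the right side is $2/\sqrt3$, $4/\sqrt3$ and $2\sqrt3$.

By \eqref{eq:f}, $y_1+y_2+y_3\le3f(\bar u/H)\le3\sqrt{1-\mu^2}$, so the right side of \eqref{eq:steiner} is at most $2\Lambda$. Bounding $\E f(Z)$ by \eqref{eq:Z} and \eqref{eq:f}, the expected length is at most $\frac32S_3+G_3$, where
\[
G_3=2\Lambda+\sqrt{1+T^2+1.5\mu T}-4.5 .
\]
We are done if $G_3\le-0.0012$, so assume $G_3>-0.0012$. Now
\[
G_3\le2\sqrt3-4.5+\sqrt{1+T^2}+\left(\tfrac34\mu T-\sqrt3\mu^2\right).
\]
If $T\le0.24$, the bracket is at most $9T^2/(64\sqrt3)<0.0047$, and $G_3<-0.002$. If $\mu\ge0.7T$, the bracket is at most $-0.32T^2$. The function $\sqrt{1+T^2}-0.32T^2$ increases on $[0,0.42]$, so in that case $G_3<-0.007$. Therefore
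\begin{equation}\label{eq:range}
0.24<T\le0.42,\qquad\mu<0.7T,\qquad\Lambda>1.65 .
\end{equation}
In particular $t>0$.

\subsubsection{Removing four points}

Take $n=4$. Choose uniformly among the orders \eqref{eq:orders}, and insert $a_4$ just before the last point. Each $b_i$ is adjacent to $a_4$ with probability $2/3$, so the expected length is
\[
\E f(Z)+2f(a_4)+M,\qquad\text{where } M=\tfrac23\ell_1+\tfrac13\ell_2 .
\]

Write $\E|Z|^2=(1-\eta)t^2$ with $0\le\eta\le1$. By \eqref{eq:far}, $|a_4-Z|\ge c|Z|$, which says that $2\langle a_4,Z\rangle\le t^2-(c^2-1)|Z|^2$. Together with \eqref{eq:Z} and $2(c^2-1)>2.497$, this gives
\[
|2a_4+\E Z|^2\le t^2\left(4+\tfrac9{16}+2-2.497(1-\eta)\right)\le t^2(2.02+0.62\eta)^2 .
\]
By \eqref{eq:f} and concavity of the square root,
\begin{equation}\label{eq:threeedges}
\begin{split}
\E f(Z)+2f(a_4)&\le3\sqrt{1+T^2-\tfrac13\eta T^2+\tfrac23\mu T(2.02+0.62\eta)}\\
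&\le3\sqrt{1+T^2+1.347\mu T}.
\end{split}
\end{equation}
The last step uses $1.24\mu\le T$, which follows from \eqref{eq:range}.

Next we show that
\begin{equation}\label{eq:M}
M\le\Lambda-\tfrac32(T-t).
\end{equation}
Observe that $M$ is the smallest weighted average of the three sides in which no weight exceeds $2/3$.

First suppose $d_1\le2$, and let $V=\frac13\sum_{i=1}^3(d_i-1)^2$. Give the side opposite $a_i$ the weight $d_i/3$. By Cauchy--Schwarz and \eqref{eq:identity} with $x_i=1/d_i$,
\[
M^2\le\frac{d_1d_2d_3}3\sum_{1\le i<j\le3}\frac{|a_i-a_j|^2}{d_id_j}
=(d_1d_2+d_1d_3+d_2d_3)(1-\mu^2)=\Lambda^2\Big(1-\frac V2\Big).
\]
Hence $M\le\Lambda(1-V/4)\le\Lambda-0.4V$. On the other hand,
\[
H-1=\frac13\sum_{i=1}^3\frac{(d_i-1)^2}{d_i}\le\frac V{d_3},
\]
so $T-t\le t(H-1)/2\le0.21V$. This gives \eqref{eq:M}.

Now suppose $d_1>2$. Then $d_2+d_3<1$, and
\[
M\le\tfrac23(d_2+d_3)+\tfrac13(d_1+d_3)=1+\tfrac13(d_2+2d_3)\le1.5 .
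\]
Also $d_1>4d_3$, so $H\le3/(4d_3)$ and
\[
T-t\le0.42\left(\sqrt{3d_3/4}-d_3\right)\le0.42\cdot\tfrac3{16}<0.1 .
\]
Since $\Lambda>1.65$, we again get \eqref{eq:M}.

By \eqref{eq:threeedges} and \eqref{eq:M}, the expected length is at most $\frac32S_4+G_4$, where
\[
G_4=\Lambda+3\sqrt{1+T^2+1.347\mu T}-4.5-1.5T .
\]
Concavity of the square root gives
\begin{equation}\label{eq:mix}
\tfrac13G_3+\tfrac23G_4\le\tfrac43\Lambda+\tfrac73\sqrt{1+T^2+1.37\mu T}-4.5-T .
\end{equation}
For fixed $\mu$ the right side is convex in $T$, so it suffices to bound it at $T=0.24$ and $T=0.42$. Use $\sqrt y\le\frac12(\lambda+y/\lambda)$ with $\lambda>0$, and then Cauchy--Schwarz on the vector $(\sqrt{1-\mu^2},\mu)$. For every $\mu\in[0,1]$, the right side of \eqref{eq:mix} is at most
\[
\sqrt{\frac{16}3+\Big(\frac{7\cdot1.37\,T}{6\lambda}\Big)^2}+\frac76\Big(\lambda+\frac{1+T^2}\lambda\Big)-4.5-T .
\]
For $T=0.24$ and $\lambda=1.05$, this is less than $2.33812+2.40012-4.74=-0.00176$. For $T=0.42$ and $\lambda=1.15$, it is less than $2.38204+2.53512-4.92=-0.00284$.

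Thus $\frac13G_3+\frac23G_4<-0.0012$. We assumed $G_3>-0.0012$, so $G_4<-0.0012$, and the extension with $n=4$ meets the bound \eqref{eq:goal3}.

\section{Choosing $n$}
\label{sec:choose}

Scale so that $d_3=1$. Section \ref{sec:triangle} covers $d_4\le0.42$, so assume $d_4>0.42$. We choose $n$ and $t\ge d_{n+1}$ so that $\rho=(1,1,1,d_4,\dots,d_n;t)$ is a convex combination of good vectors. Row numbers refer to the table in Appendix \ref{sec:xis}.
\begin{enumerate}
\item If $d_5\le0.36$, take $n=4$ and $t=0.36$. Then $\rho$ lies on the segment between rows 1 and 2.
\item If $0.36<d_5\le4/9$, take $n=5$ and $t=d_5$. Then $\rho$ lies between $(1,1,1,1,t;t)$ and $(1,1,1,t,t;t)$. The first of these lies between rows 3 and 4, and the second between rows 5 and 6.
\item If $d_5>4/9$, take $t=4/9$ and let $n$ be the last index with $d_n>4/9$. Since $1\ge d_4\ge\dots\ge d_n>t$, the vector $\rho$ is a convex combination of the vectors \eqref{eq:steps} with $3\le k\le n$. For $n=5$ these are rows 6, 4 and 7. For $n\ge6$ they are good by Appendix \ref{sec:large}.
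\end{enumerate}
In each case Claim \ref{claim:good} applies. This completes the proof of Claim \ref{claim}, and hence of \eqref{eq:stable} and of $r=3/2$.

\section{Algorithm}
\label{sec:alg}

First merge pairs satisfying \eqref{eq:close} until none is left. Then sort the points by norm and split them into blocks by the rules of Sections \ref{sec:triangle} and \ref{sec:choose}. These rules depend only on the points. The blocks have independent random orders, which we fix one position at a time by the method of conditional expectations. The required conditional probabilities of edges are found by counting, as in \eqref{eq:weights}. Finally, undo the merges in reverse order, each time taking the better of the two orders of the pair, and skip any extra stops at $0$.

This uses polynomially many arithmetic operations, comparisons and square roots. It produces a path of length at most $\frac32S$, and therefore a degree-3 tree of weight at most $3/2$ times that of the MST.

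\section{Upper bound on degree-3 tree ratios}
\label{sec:trees}

We now prove the second part of \eqref{eq:results}. By \eqref{eq:stable}, a star with ratio near $3/2$ consists essentially of two opposite edges. We improve such a star with the help of a sibling of its center.

Let $\sigma$ be the weight of the MST, let $\sigma_3$ be the least weight of a spanning tree with degrees at most 3, and let $\Delta=\frac32\sigma-\sigma_3$. Root the MST and form the paths $P(v)$ of Section \ref{sec:intro}. Write $d_i(v)$, $S(v)$ and $L(v)$ for the quantities of Section \ref{sec:prelim} at $v$ and its children, and let $R(v)=\sum_{i\ge3}d_i(v)$. Summing \eqref{eq:stable} gives
\begin{equation}\label{eq:saveR}
\Delta\ge\eps\sum_vR(v).
\end{equation}
We will also show that
\begin{equation}\label{eq:saved}
\Delta\ge\frac\eps{40}\sum_vd_1(v).
\end{equation}
Together these give $\sigma\le\sum_v(R(v)+2d_1(v))\le81\Delta/\eps=162000\Delta$, as required.

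Choose a parity so that the vertices whose depth has that parity carry at least half of $\sum d_1(v)$. Divide these vertices into groups as follows. The children of a vertex $p$ are paired off consecutively along $P(p)$, and if their number is odd, the last one forms a group alone. The root, if it has the chosen parity, is also alone. In each group, choose a member with the largest $d_1$ as its \emph{leader}. The leaders carry at least a quarter of $\sum d_1(v)$.

Every vertex satisfies $L(v)\le\frac32S(v)$. So for \eqref{eq:saved} it suffices to bring the cost $L(v)$ of each leader down to at most
\begin{equation}\label{eq:leader}
\tfrac32S(v)-\tfrac\eps{10}d_1(v).
\end{equation}
A group together with the children of its members spans a subtree of $\bigcup P(v)$, and different groups give vertex-disjoint subtrees. Each change below replaces one such subtree by another tree on the same vertices and keeps all degrees at most 3. The changes can therefore be made simultaneously.

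Let $v$ be a leader for which $L(v)$ exceeds \eqref{eq:leader}. It has at least two children. Translate and scale so that $v=0$ and $d_1(v)=1$, and drop $v$ from the notation. By \eqref{eq:stable}, $R<0.1$.

For $i=1,2$, let $Q_i$ be the path $0,a_3,\dots,a_m,a_i$. Its length is at most $2R+d_i$. Thus $L\le2R+d_2+|a_1-a_2|$, which gives
\[
|a_1-a_2|>1.5+\tfrac12d_2-\tfrac12R-\tfrac\eps{10}>1.449+\tfrac12d_2 .
\]
Since $|a_1-a_2|\le1+d_2$, we get $d_2>0.898$. Moreover
\[
|a_1+a_2|^2<2+2d_2^2-\left(1.449+\tfrac12d_2\right)^2\le4-1.949^2<0.45^2 ,
\]
because the middle expression increases on $[0.898,1]$. Averaging squared distances, the nearer of $a_1,a_2$ to any point $x$ is within distance $h(|x|)$ of it, where
\[
h(D)=\sqrt{1+0.45D+D^2}.
\]
The function $h$ is increasing, and $h(D)-D$ is decreasing. Delete $P(v)$ and proceed according to three cases.
\begin{enumerate}
\item \emph{$v$ is alone in its group.} Then $v$ is the root or the last vertex of its parent's path, so it can take two edges. Add $Q_2$ and the edge $va_1$. The cost is at most $2R+d_2+1$.
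\item \emph{$v$ has a partner $v'$ with $|v'|\ge0.2$.} Add $Q_2$ and $va_1$, and replace the edge $vv'$ by an edge from $v'$ to the nearer of $a_1,a_2$. The degrees of $v$ and $v'$ are unchanged. The net cost is at most $2R+d_2+1+h(0.2)-0.2<2R+d_2+1.87$.
\item \emph{$v$ has a partner $v'$ with $|v'|<0.2$.} Let $z$ be the last vertex of $P(v')$, so $z=v'$ if $v'$ has no children. Then $z$ has degree at most 2. Since $v$ is the leader, $|z|\le|v'|+d_1(v')\le1.2$. Join $z$ to the nearer of $a_1,a_2$, and add the path $Q_i$ ending at the other. The cost is at most $2R+1+h(1.2)<2R+2.73<2R+d_2+1.87$.
\end{enumerate}
In each case, every child of $v$ meets at most two edges outside its own path, so all degrees remain at most 3. Finally,
\[
\tfrac32S-(2R+d_2+1.87)=\tfrac12d_2-\tfrac12R-0.37>0.029>\tfrac\eps{10},
\]
so the cost is below \eqref{eq:leader}. This proves \eqref{eq:saved}, and hence $\tau_3^\infty\le\frac32-\frac1{162000}$.

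\appendix
\section{Values of $x_i$ for $n=4$ and $n=5$}
\label{sec:xis}

By \eqref{eq:weights}, the weights $(w_{12},w_{1j},w_{jl},w_{01},w_{0j})$ are
\[
(0.32,\,0.49,\,0.72,\,0.2,\,0.3)\ \text{ for } n=4,\qquad
(0.25,\,0.36,\,0.53,\,0.17,\,0.22)\ \text{ for } n=5 .
\]
In every row below, $\rho_1=\rho_2=\rho_3=1$, $x_2=x_1$ and $x_3=1$. The quantities $A$ and $B$ of \eqref{eq:AB} are rational. They and their product are rounded up, while $C=c^2(\rho_1+\dots+\rho_n)^2$ is rounded down. Each row has $AB<C$, so its vector is good.

\begin{center}
\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
row & $(\rho_4,\dots,\rho_n;\rho_0)$ & $x_1$ & $x_4$ & $x_5$ & $x_0$ & $A$ & $B$ & $AB$ & $C$\\ \hline
1 & $(1;\,0.36)$ & 0.725 & 1 & -- & 0.65 & 2.4846 & 14.4665 & 35.944 & 35.976\\ \hline
2 & $(0.42;\,0.36)$ & 0.75 & 1.6 & -- & 0.75 & 1.8837 & 13.9334 & 26.247 & 26.299\\ \hline
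3 & $(1,\,0.36;\,0.36)$ & 0.72 & 1 & 1.5 & 0.7 & 2.0351 & 20.9819 & 42.701 & 42.743\\ \hline
4 & $(1,\,4/9;\,4/9)$ & 0.72 & 1 & 1.4 & 0.65 & 2.1056 & 21.0722 & 44.370 & 44.414\\ \hline
5 & $(0.36,\,0.36;\,0.36)$ & 0.75 & 1.65 & 1.65 & 0.75 & 1.5648 & 19.7811 & 30.954 & 31.115\\ \hline
6 & $(4/9,\,4/9;\,4/9)$ & 0.75 & 1.5 & 1.5 & 0.7 & 1.6884 & 19.9891 & 33.750 & 34.005\\ \hline
7 & $(1,\,1;\,4/9)$ & 0.75 & 1 & 1 & 0.65 & 2.3326 & 23.7998 & 55.516 & 56.212\\ \hline
\end{tabular}
\end{center}

\section{Values of $x_i$ for $n\ge6$}
\label{sec:large}

Consider the vector \eqref{eq:steps}, and let $q=n-k$. The weights are those of \cite{Zbarsky}:
\[
(n-1)\,(w_{12},w_{1j},w_{jl},w_{01},w_{0j})=\left(1,\tfrac32,2,\tfrac12,1\right).
\]
Take $x_0=x_1=x_2=3/4$, $x_j=1$ for $3\le j\le k$, and $x_j=3/2$ for $k<j\le n$. Let $g=\sum_{j=3}^n1/x_j=k-2+\frac23q$. Then
\begin{align*}
(n-1)^2A&=\tfrac{16}9+6g+2\left(g^2-(k-2)-\tfrac49q\right)+\tfrac89+\tfrac43g\\
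&=2\left(k+\tfrac23q\right)^2-\tfrac83k-\tfrac43q,\\
B&\le\left(k+\tfrac32q+\tfrac14\right)\left(k+\tfrac8{27}q-\tfrac{19}{54}\right).
\end{align*}
By the inequality of arithmetic and geometric means,
\begin{align*}
2(n-1)\sqrt{AB}&\le\tfrac56(n-1)^2A+\tfrac65B\\
&\le\tfrac{43}{15}k^2+\tfrac{197}{45}kq+\tfrac{172}{135}q^2-\tfrac{211}{90}k-\tfrac{149}{90}q-\tfrac{19}{180}.
\end{align*}
We need this to be at most $2c(k+q-1)(k+\frac49q)$. Rounding every coefficient down, the difference is at least
\[
0.132k^2-0.046kq+0.058q^2-0.655k+0.322q+0.105 .
\]
For $k\ge6$ this is positive, since $0.046kq\le0.01k^2+0.058q^2$ and $0.122k^2>0.655k$. For $k=3,4,5$ it is increasing in $q\ge0$, and at the least allowed value $q=6-k$ it equals $0.402$, $0.105$ and $0.280$, respectively. So the vector \eqref{eq:steps} is good.

\end{document}
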